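\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\title{Wall crossing and residues\\ for nonabelian vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\IND}{\mathcal{IND}}
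\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\Res}{\mathop{\mathrm{Res}}\nolimits}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}

\maketitle

\begin{abstract}
We extend the wall crossing formula of Cieliebak and Salamon from tori
to all compact connected Lie groups, and we solve the resulting
recursion. The result is a finite iterated residue formula for the
symplectic vortex invariants of a unitary representation. It holds in
every genus, in every chamber, and for all cohomology classes.
\end{abstract}

\section{Introduction}

Fix a compact connected Lie group $G$ with maximal torus $T$ of
dimension $k$, Weyl group $W$, and integer lattice $\Lambda\subset\ft$.
An invariant inner product on $\fg$ identifies $\ft$ with $\ft^*$, and we
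write $w(\xi)=\inner{w}{\xi}$. Let $V$ be a unitary representation of
$G$ on which $\exp\xi\in T$ has the eigenvalues $e^{-2\pi iw_\nu(\xi)}$,
$\nu=1,\dots,n$. Its moment map $\mu:V\to\fg$ has the $\ft$-component
$\pi\sum_\nu|x_\nu|^2w_\nu$. The roots $R=R^+\cup-R^+$ are normalized
like the weights, so the coroots $\beta^\vee=2\beta/|\beta|^2$ lie in
$\Lambda$. We suppose that the weights and roots together span $\ft$.
(If they do not, a central circle acts trivially and the invariants
vanish.)

Let $P\to\Sigma$ be a principal $G$-bundle over a compact Riemann
surface of genus $g$ and area one. Its type $d\in\pi_1(G)$ is a coset
$\Lambda_d\subset\Lambda$ of the coroot lattice. For a central element
$\tau\in\fg$ the vortex equations for a connection $A\in\Aa=\Aa(P)$ and
a section $u$ of $P\times_GV$ are
\begin{equation}\label{eq:vortex}
     \bar\p_Au=0,\qquad *F_A+\mu(u)=\tau.
\end{equation}
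Changing the area amounts to rescaling $\tau$. Call $\tau$ {\bf regular}
if every solution has finite isotropy in the gauge group. If $\mu$ is
proper and $\tau$ is regular, the construction of~\cite{CGMS,CMS}
gives the vortex invariant
$$
     \Phi^\tau_d:H^*_G(\Aa/\Gg_0)\to\C,
$$
where $\Gg_0$ is the based gauge group and cohomology has complex
coefficients. For $G=T$, Cieliebak and Salamon~\cite[Theorem~3.1]{CS}
expressed the jump of this invariant at a wall as a residue. (Their
parameter is our $\tau-d$.) For nonabelian $G$ two things change. The
solutions on a wall can have isotropy groups of any rank, however the
central parameter is chosen. Moreover, repeated wall crossing ends at
moduli spaces of flat connections, where no central parameter is left to
vary.

We deal with both points by allowing the parameter to be any element
$\eta\in\ft$. A {\bf flat} is a subspace $F\subset\ft$ spanned by weights
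and roots. Let $Z_F\subset T$ be the torus with Lie algebra
$\fz_F:=F^\perp$, let $L_F$ be its centralizer and $V_F\subset V$ its
fixed space, and let $\Lambda_F$ be the lattice generated by the coroots
in $F$. Call $\eta$ {\bf generic} if $\eta-\lambda$ lies in no proper flat
for any $\lambda\in\Lambda_d$. In Section~\ref{sec:vortex} we construct
invariants $\Psi^\eta:H^*_T(\Aa/\Gg_0)\to\C$ such that
\begin{equation}\label{eq:martin}
     \Phi^\tau_d(\alpha)=\frac{1}{|W|}\Psi^\eta(\alpha)
     \qquad\text{for $\tau$ regular and $\eta$ close to $\tau$.}
\end{equation}
For $\eta\in\lambda+F$ we also construct the invariants
$\Psi^\eta_{F,\lambda}$ of the reduced problem, which concerns
$L_F$-bundles of type $\lambda\in\Lambda/\Lambda_F$ and the
representation $V_F$. Consider the virtual $L_F$-representation
$$
     N_F:=V/V_F-(\fg/\fl_F)\otimes\C,
$$
and denote by $\Eu(N_F)$ the equivariant Euler class of the index of its
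Cauchy--Riemann operators. Lemma~\ref{le:index} gives this class
explicitly.

\begin{theorem}[Wall Crossing]\label{thm:wall}
Assume that $\mu$ is proper. Let $\eta_0,v\in\ft$ be such that, whenever
$\eta_0\in\lambda+F$ with $\lambda\in\Lambda_d$ and $F$ a proper flat, $F$
is a hyperplane and $v\notin F$. Then, for $\alpha\in H^*_T(\Aa/\Gg_0)$
and small $\eps>0$,
$$
     \Psi^{\eta_0+\eps v}(\alpha)-\Psi^{\eta_0-\eps v}(\alpha)
     =\sum_{F,\lambda}\Psi^{\eta_0}_{F,\lambda}(\alpha_F),\qquad
     \alpha_F(\xi):=\frac{1}{2\pi i}\oint
     \frac{\alpha}{\Eu(N_F)}(\xi+xe)\,dx.
$$
The sum runs over the proper flats $F$ and the classes
$\lambda\in\Lambda_d/\Lambda_F$ with $\eta_0\in\lambda+F$, and it has
finitely many nonzero terms. The vector $e$ is the generator of
$\Lambda\cap\fz_F$ with $\inner{v}{e}>0$, and the contour is a large
circle.
\end{theorem}

For $G=T$ this is the formula of~\cite{CS}. In general, join two regular
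central parameters by a segment and translate it by a small generic
element of $\ft$. Every point of the new segment satisfies the hypothesis
of the theorem. By~\eqref{eq:martin}, the theorem therefore computes the
jump of $\Phi^\tau_d$ across every central wall, with no condition on the
isotropy groups that occur there.

Our main result is a closed formula for the invariants. It needs some
notation. Let $\gamma_1,\dots,\gamma_{2g}$ be a symplectic basis of
$H^1(\Sigma;\Z)$ and $\omega\in H^2(\Sigma;\Z)$ the positive generator. A
$W$-invariant polynomial $c$ on $\ft$ defines a characteristic class of
the universal bundle, which we write as
$$
     a_c+\sum_{i=1}^{2g}b_{c,i}\gamma_i+f_c\,\omega.
$$
The classes $a_c,b_{c,i},f_c$ generate $H^*_G(\Aa/\Gg_0)$, see~\cite{AB}.
The invariants see a single degree, so $c$ may also be an invariant
holomorphic germ at the origin of $\ft_\C$. Fix such a germ $\psi$ and a
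polynomial $\alpha$ in the classes $a_c$ and $b_{c,i}$. We shall evaluate
$\alpha e^{-f_\psi}$.

Let $\JJ:=H^1(\Sigma;\ft)/H^1(\Sigma;\Lambda)$ with its complex
orientation. The $\gamma_i$ and a basis $e_1,\dots,e_k$ of $\Lambda$
determine a basis $\theta_{ij}$ of $H^1(\JJ;\Z)$. Let $\alpha_T$ be
obtained from $\alpha$ by the substitutions $a_c\mapsto c(\xi)$ and
$b_{c,i}\mapsto\sum_j\p_{e_j}c(\xi)\theta_{ij}$. For a symmetric bilinear
form $H$ put
$\Om_H:=\sum_{j,j'}H(e_j,e_{j'})\sum_{i=1}^g\theta_{ij}\theta_{i+g,j'}$.
For $\lambda\in\Lambda$ define
\begin{equation}\label{eq:I}
\begin{gathered}
     Y_\lambda(\xi):=e^{\p_\lambda\psi(\xi)}
     \prod_{\nu}w_\nu(\xi)^{w_\nu(\lambda)},\qquad
     H(\xi):=d^2\psi(\xi)+\sum_\nu\frac{w_\nu\otimes w_\nu}{w_\nu(\xi)},\\
     I_\lambda(\xi):=\frac{(-1)^{\sum_{\beta\in R^+}\beta(\lambda)}}{Y_\lambda(\xi)}
     \left(\frac{\prod_{\beta\in R}\beta(\xi)}{\prod_\nu w_\nu(\xi)}\right)^{1-g}
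     \int_\JJ\alpha_T\,e^{\Om_{H(\xi)}}.
\end{gathered}
\end{equation}
For $\alpha=a_c$ the last integral is $c(\xi)\det H(\xi)^g$, where the
determinant is taken in the basis $e_j$.

Call $V$ {\bf polarized} if there is a central $\zeta\in\ft$ with
$w_\nu(\zeta)>0$ for all $\nu$. This includes $V=0$. It implies that
$\mu$ is proper, and for a torus it is equivalent to properness. Let
$\fA\subset\ft$ be the set of weights and positive coroots, ordered in any
way that puts the weights first. A basis
$\sigma=(\sigma_1,\dots,\sigma_k)$ of $\ft$ is {\bf admissible} if each
$\sigma_j$ is the smallest element of $\fA$ in the span of
$\sigma_j,\dots,\sigma_k$. Let $\Lambda_\sigma(\eta)$ be the set of all
$\lambda\in\Lambda_d$ such that
\begin{equation}\label{eq:box}
     \eta-\lambda=\sum_{j=1}^kt_j\sigma_j,\qquad
     \begin{cases}
     0<t_j&\text{if $\sigma_j$ is a weight,}\\
     0<t_j<1&\text{if $\sigma_j$ is a coroot.}
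     \end{cases}
\end{equation}
Pairing with $\zeta$ shows that this set is finite. For a meromorphic
germ $\phi$ at the origin, use the coordinates $y_j=\sigma_j(\xi)$ to
define
$$
     \Res_\sigma\phi:=\frac{1}{|\det\inner{\sigma_i}{e_j}|}
     \Res_{y_1=0}\cdots\Res_{y_k=0}\,\phi\;dy_k\cdots dy_1 .
$$
The residue in $y_k$ is taken first, with the other variables generic.

\begin{theorem}[Residue Formula]\label{thm:main}
Let $V$ be polarized. Assume, for each root $\beta$, that $\beta^\vee$
acts nontrivially on $V$ or that $\p_{\beta^\vee}^2\psi(0)\ne0$. If $\tau$
is regular and $\eta$ is generic and sufficiently close to $\tau$, then
\begin{equation}\label{eq:main}
     \Phi^\tau_d\bigl(\alpha e^{-f_\psi}\bigr)
     =\frac{1}{|W|}\sum_{\sigma\ \mathrm{admissible}}\;
     \sum_{\lambda\in\Lambda_\sigma(\eta)}
     \Res_\sigma\frac{I_\lambda}
     {\prod_{\sigma_j\ \mathrm{coroot}}(1-Y_{\sigma_j})}.
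\end{equation}
For every generic $\eta$ the double sum equals
$\Psi^\eta(\alpha e^{-f_\psi})$.
\end{theorem}

\noindent{\bf Remark.}
The condition on $\psi$ costs nothing. It holds for generic $\psi$, and
the derivatives of~\eqref{eq:main} with respect to $\psi$ determine the
invariant of every class. The hypothesis on $V$ is removed in
Theorem~\ref{thm:all}. That theorem treats all unitary representations
equivariantly for the scalar circle action, and it gives $\Phi^\tau_d$
whenever $\mu$ is proper.

\medskip
Several cases of these results were known. Thaddeus~\cite{TH} studied
the chambers for rank two pairs; see~\cite{BFK} for the physical
counterpart. For $V=0$, formula~\eqref{eq:main} is a residue form of
Witten's formulas~\cite{WI}, which were proved by Jeffrey and
Kirwan~\cite{JK} and Meinrenken~\cite{ME}. The passage from Witten's
series to iterated residues over admissible bases is due to
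Szenes~\cite{SZ}. In genus zero and in the limit of large $\tau$, residue
formulas for the corresponding quasimap invariants were found by Szenes
and Vergne~\cite{SV} for tori and by Ontani~\cite{ON} for free nonabelian
quotients.

In the algebraic setting, Gonz\'alez and Woodward~\cite{GW} proved a wall
crossing formula for gauged Gromov--Witten invariants when stability and
semistability agree on a master space, and Joyce~\cite{JO} developed wall
crossing in abelian categories. The closest result in the generality of
Theorem~\ref{thm:main} is that of Halpern-Leistner and Fernandez
Herrero~\cite{HH}. For linear targets and free $\pi_1(G)$ they compute
$K$-theoretic invariants in every chamber. For high powers of the
polarizing line bundle their answer is an instance of the index formula
of Teleman and Woodward~\cite{TW}, and in general it is recursive.
Formula~\eqref{eq:main} is a finite sum of residues, with no recursion and
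no condition on $\pi_1(G)$. It also says, for the cohomological
invariants, how to treat the poles along the root hyperplanes. These
poles are the known difficulty with the higher genus contour integrals of
the physics literature~\cite[Section~7.3]{CK}. We work with the
symplectic invariants throughout and do not compare them with algebraic
virtual classes.

The proof combines the cobordism argument of~\cite{CS} with three ideas
from finite dimensional symplectic geometry: Martin's reduction to the
maximal torus~\cite{MA}, the iterated wall crossing of Guillemin and
Kalkman~\cite{GK}, and the periodicity argument of Jeffrey and
Kirwan~\cite{JK} (see also~\cite{ST}). A perturbation of the equations on
a disc makes all three available at once.

Section~\ref{sec:vortex} introduces this perturbation.
Theorem~\ref{thm:wall} is proved in Section~\ref{sec:wall} and
Theorem~\ref{thm:main} in Section~\ref{sec:compute}, which ends with
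examples. Section~\ref{sec:all} treats arbitrary representations.

\section{The perturbed vortex equations}\label{sec:vortex}

\subsection{Moduli problems}

We recall what is needed from~\cite{CMS}. Let $K$ be a compact Lie group.
A {\bf $K$-moduli problem} $(B,E,S)$ is an oriented equivariant Fredholm
section $S$ of a Hilbert bundle $E\to B$ with compact zero set. It is
{\bf regular} if the zeros have finite isotropy. A regular problem has an
Euler class $\chi:H^*_K(B)\to\C$ with the following properties.
\begin{description}
\item[(Homotopy)] $\chi$ is constant in regular families whose total zero
set is compact.
\item[(Functoriality)] $\chi$ does not change if $B$ and $E$ are replaced
by a submanifold and a subbundle that give the same zeros, kernels,
cokernels, and orientation.
\item[(Thom class)] In finite dimensions, $\chi(\alpha)$ is the integral
over the orbifold $B/K$ of $\alpha$ times the pullback under $S$ of an
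equivariant Thom form.
\end{description}
Every problem, regular or not, has a {\bf finite dimensional reduction}.
Choose a representation $U$ and an equivariant bundle map
$\Gamma:B\times U\to E$ that is onto the cokernel at each zero. Then
replace $B$ by a neighbourhood of the zero set in
$\{(x,y)\,|\,S(x)=\Gamma_xy\}$ and $S$ by $(x,y)\mapsto y$.

\subsection{Noncentral parameters}

In Sections~\ref{sec:vortex}--\ref{sec:compute} the moment map is proper.
Fix a closed coordinate disc $D\subset\Sigma$ centred at the base point
$z_0$, a point $p_0\in P_{z_0}$, and a smooth function $b$ of integral one
supported in the interior of $D$. Parallel transport of $p_0$ along the
radii trivializes $P|_D$. In this way $\xi\in\fg$ and $A\in\Aa$ determine a
section $\xi_A$ of $\ad P|_D$. Write $\eta\in\ft$ as $\eta'+\eta''$, with
$\eta'$ central and $\eta''\in[\fg,\fg]$, and consider the equations
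\begin{equation}\label{eq:pert}
     \bar\p_Au=0,\qquad *F_A+\mu(u)=\eta'+b\,\eta''_A.
\end{equation}
For central $\eta$ these are the equations~\eqref{eq:vortex}. Let $\Bb$ be
the quotient by $\Gg_0$ of the space of pairs $(A,u)$ of class $W^{3,2}$.
The equations define a $T$-equivariant section $\Ss_\eta$ of a bundle
$\Ee\to\Bb$ whose fibres consist of sections of class $W^{2,2}$.

\begin{lemma}\label{le:compact}
The section $\Ss_\eta$ is smooth and Fredholm, and the term $b\eta''_A$
contributes a compact operator to its linearization. The union of the
zero sets is compact when $\eta$ ranges over a compact set.
\end{lemma}

\begin{proof}
Trivialize $P$ over $D=\{|x|\le1\}$. Radial transport to $x$ solves a
linear differential equation with coefficient $t\mapsto A_{tx}(x)$. Let
$p\ge2$ and $jp>2$. The dilations $x\mapsto tx$, $0<t\le1$, act with
uniformly bounded norm on $W^{j,p}(D)$, because derivatives of order
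$i\ge1$ scale by $t^{i-2/p}$ and the term of order zero is controlled by
the supremum norm. Since $W^{j,p}(D)$ is a Banach algebra, the Picard
series shows that $A\mapsto\eta''_A$ is a smooth map $W^{j,p}\to W^{j,p}$
that is bounded on bounded sets. This proves the first assertion. It also
shows that the new term does not interfere with elliptic bootstrapping.

For a solution the Weitzenb\"ock formula gives
\begin{equation}\label{eq:weitz}
     \tfrac12d^*d|u|^2+|d_Au|^2=2\inner{*F_A}{\mu(u)}.
\end{equation}
At a maximum of $|u|$ it follows that $|\mu(u)|\le|\eta'|+|b||\eta''|$.
Since $\mu$ is proper, $u$ is uniformly bounded, and hence so is $F_A$.
Compactness now follows from Uhlenbeck's theorem and bootstrapping, as
in~\cite{CGMS}. The use of based gauge transformations only adds the
compact group $G$.
\end{proof}

For a complex representation $U$ let $\IND(U)$ be the equivariant index of
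the Cauchy--Riemann operators on the associated bundles. Up to compact
terms and the local slice condition, the linearization of $\Ss_\eta$ is
the sum of $\bar\p_A$ and the complex linear operator $(*d_A,d_A^*)$. The
latter is the adjoint of $\bar\p_A$ on $\ad P\otimes\C$. As the gauge
group is based, the index is
\begin{equation}\label{eq:index}
     \IND(V)-\IND(\fg\otimes\C)+\fg .
\end{equation}
We give $\fg/\ft$ the complex structure whose weights are the positive
roots. Then~\eqref{eq:index} minus $\ft$ is complex, and this orients the
$T$-moduli problem $(\Bb,\Ee,\Ss_\eta)$. When it is regular we denote its
Euler class by $\chi^\eta$ and define
$$
     \Psi^\eta(\alpha):=\chi^\eta(\Delta\alpha),\qquad
     \Delta:=\prod_{\beta\in R^+}\beta .
$$

\begin{proof}[Proof of~\eqref{eq:martin}]
By compactness the problem is regular for all $\eta$ near $\tau$, and
$\chi^\eta=\chi^\tau$ by the homotopy property. Let $X$ be a
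$G$-equivariant finite dimensional reduction of the problem for $\tau$.
The vertical tangent bundle of the fibration $X/T\to X/G$ has Euler class
$\Delta$, and its integral over $G/T$ is $|W|$. Integrate along the fibre.
\end{proof}

\subsection{Reduced problems}

Let $F$ be a flat. A point $[A,u]\in\Bb$ is fixed by $Z_F$ if and only if
the holonomy of $A$ at $p_0$ lies in $L_F$ and $u$ takes values in $V_F$
on the resulting reduction of $P$. The group $L_F$ is connected, with
roots $R\cap F$ and fundamental group $\Lambda/\Lambda_F$. Hence the fixed
set of $Z_F$ is a disjoint union of components $\Bb_{F,\lambda}$, one for
each $\lambda\in\Lambda_d/\Lambda_F$. The component $\Bb_{F,\lambda}$ is
the configuration space for $V_F$ and the $L_F$-bundle of type $\lambda$.
Since $\mu(V_F)$ is orthogonal to $\fz_F$, we have on $\Bb_{F,\lambda}$
\begin{equation}\label{eq:mean}
     \int_\Sigma\inner{*F_A+\mu(u)-\eta'-b\eta''_A}{z}\,\dvol
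     =\inner{\lambda-\eta}{z},\qquad z\in\fz_F.
\end{equation}
So $\Bb_{F,\lambda}$ contains solutions only if $\eta\in\lambda+F$. In that
case $\Ss_\eta$ restricts to a section of the bundle $\Ee_{F,\lambda}$ of
$Z_F$-fixed vectors whose $\fz_F$-component has mean value zero. This is
the {\bf reduced problem}. It is a moduli problem for $T_F:=T/Z_F$, and its
index minus the Lie algebra of $T_F$ is
\begin{equation}\label{eq:redindex}
     \IND(V_F)-\IND(\fl_F\otimes\C)+\fz_F\otimes\C+\fl_F/\ft .
\end{equation}
We use the complex orientation. When the reduced problem is regular, let
$\chi^\eta_{F,\lambda}$ be its Euler class and put
$$
     \Psi^\eta_{F,\lambda}(\alpha):=\chi^\eta_{F,\lambda}(\Delta_F\alpha),
     \qquad\Delta_F:=\prod_{\beta\in R^+\cap F}\beta.
$$
For $F=\ft$ this is the original problem.

Let $Z$ be the identity component of the isotropy group of a point in
$\Bb$, and let $F'$ be spanned by the weights and roots that vanish on its
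Lie algebra. Then $Z\subset Z_{F'}$, and the two tori have the same
centralizer and the same fixed space in $V$. So $Z_{F'}$ fixes the point
as well, and $Z=Z_{F'}$. By~\eqref{eq:mean}, the reduced problem is
therefore regular whenever $\eta-\lambda'$ lies in no flat
$F'\subsetneq F$ for any $\lambda'\in\lambda+\Lambda_F$. We then say that
$\eta$ is {\bf generic for $(F,\lambda)$}.

The splitting $\ft=\fz_F\oplus F$ turns a $T$-equivariant class on
$\Bb_{F,\lambda}$ into a polynomial function of $z\in\fz_F\otimes\C$ with
values in $H^*_{T_F}(\Bb_{F,\lambda})$. We allow infinite sums of
homogeneous classes. Then a holomorphic germ $c$ at $z$ defines a
$T_F$-equivariant class through its Taylor series. If $c$ is invariant
under the Weyl group of $L_F$, it also defines classes $a_c,b_{c,i},f_c$
of the universal $L_F$-bundle.

\section{Proof of the wall crossing formula}\label{sec:wall}

\subsection{Localization}

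Let $K$ be a torus and $(B,E,S_t)$, $|t|\le1$, a family of $K$-moduli
problems of even virtual dimension with compact total zero set. Suppose
that zeros with infinite isotropy occur only for $t=0$ and that their
isotropy groups have dimension one. These zeros lie in finitely many
components $B_0$ of fixed sets of circles $K_1\subset K$. For each $B_0$
suppose we are given a generator $e$ of the lattice of $K_1$ and an
invariant linear surjection $\ell:E^{K_1}|_{B_0}\to\R$ such that
$\ell\circ S_t$ is a fixed negative multiple of $t$. Then
$(B_0,\ker\ell,S_0)$ is a regular $K/K_1$-moduli problem. Let $\chi_0$ be
its Euler class, and let $N$ be the part of the index along $B_0$ on which
$K_1$ acts nontrivially.

The virtual tangent space of the whole problem is that of the fixed
problem, plus $N$, minus $\R\oplus\fk_1$. We require the orientations to
match. Here $\R\oplus\fk_1\cong\C$ is oriented as for a K\"ahler
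quotient, with $\ell$ in the role of the $e$-component of the moment map.

\begin{lemma}\label{le:local}
In this situation
$$
     \chi^{S_1}(\alpha)-\chi^{S_{-1}}(\alpha)
     =\sum_{B_0}\Res_{x=0}\,
     \chi_0\Bigl(\frac{\alpha}{e_K(N)}(\,\cdot+xe)\Bigr)\,dx.
$$
\end{lemma}

\begin{proof}
Choose a finite dimensional reduction $X\subset[-1,1]\times B\times U$ of
the whole family, with section $s:X\to U$. Let $\Theta$ be the pullback
under $s$ of a Thom form, chosen so that $\Theta$ has compact support. By
the slice theorem we may shrink $X$ so that each point with infinite
isotropy lies, away from $t=\pm1$, in the fixed set $X_0$ corresponding to
some $B_0$, and so that $K/K_1$ acts on $X_0$ with finite isotropy. Let
$N_0$ be the normal bundle of $X_0$.

Apply Stokes' theorem to the complement of tubular neighbourhoods of the
sets $X_0$. It expresses the left hand side as the sum of the integrals
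of $\alpha\Theta$ over the quotients by $K$ of the sphere bundles of the
$N_0$. On a tubular neighbourhood, $\alpha\Theta$ is cohomologous to the
pullback of its restriction to $X_0$, with compact support in the
direction of $X_0$. By the localization formula for sphere bundles
(\cite{KA} and \cite[Section~4.3]{CS}), the contribution of $X_0$ is, up
to a universal sign,
$$
     \Res_{x=0}\int_{X_0/(K/K_1)}
     \frac{\alpha\Theta}{e_K(N_0)}(\,\cdot+xe)\,dx .
$$
On $X_0$ the section takes values in $U^{K_1}$. So $\Theta$ restricts to
$e_K(U/U^{K_1})$ times the pullback of a Thom form of $U^{K_1}$. Now
$N=N_0-U/U^{K_1}$, and $(X_0,U^{K_1},s)$ is a finite dimensional reduction
of $([-1,1]\times B_0,E^{K_1},S)$. By functoriality the latter problem has
Euler class $\chi_0$. This proves the formula up to the universal sign.
The sign is positive, as one sees from the example $B=\C$,
$S_t(y)=\pi|y|^2-t$, $\alpha=1$, where both sides equal one.
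\end{proof}

We need the wall crossing formula for all the reduced problems.

\begin{proposition}\label{prop:wall}
Let $\eta_0\in\lambda+F$ and $v\in F$. Assume that, whenever
$\eta_0\in\lambda'+F'$ with $\lambda'\in\lambda+\Lambda_F$ and
$F'\subsetneq F$ a flat, $F'$ has codimension one in $F$ and $v\notin F'$.
Then, for $a\in H^*_{T_F}(\Bb_{F,\lambda})$ and small $\eps>0$,
$$
     \chi^{\eta_0+\eps v}_{F,\lambda}(a)-\chi^{\eta_0-\eps v}_{F,\lambda}(a)
     =\sum_{F',\lambda'}\Res_{x=0}\,\chi^{\eta_0}_{F',\lambda'}
     \Bigl(\frac{a\,\Delta_{F'}/\Delta_F}{\Eu(N_{F'}-N_F)}(\,\cdot+xe)\Bigr)dx.
$$
The sum runs over these $F'$ and the classes of these $\lambda'$ modulo
$\Lambda_{F'}$, and finitely many terms are nonzero. The vector $e$
generates the orthogonal projection of $\Lambda\cap\fz_{F'}$ to $F$ and
satisfies $\inner{v}{e}>0$.
\end{proposition}

\begin{proof}
Put $\eta_t:=\eta_0+tv$. The solutions for $|t|\le1$ form a compact set,
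which meets only finitely many of the components $\Bb_{F',\lambda'}$.
By~\eqref{eq:mean} and the hypothesis, each component with
$F'\subsetneq F$ contains solutions for at most one value of $t$. So for
small $\eps$ the solutions with $|t|\le\eps$ and infinite isotropy in $T_F$
occur only for $t=0$. Their isotropy groups have the circles $Z_{F'}/Z_F$
as identity components.

Apply Lemma~\ref{le:local} with $K=T_F$, where $\ell$ is the mean value of
the $e$-component. By~\eqref{eq:mean} we have
$\ell\circ\Ss_{\eta_t}=-t\inner{v}{e}$ on $\Bb_{F',\lambda'}$, and the
fixed problem is the reduced problem for $(F',\lambda')$. Subtracting the
expressions~\eqref{eq:redindex} for $F$ and $F'$ gives
$$
     N=\IND(N_{F'}-N_F)+\fl_F/\fl_{F'},
$$
and shows that the complex orientations match. Hence
$e_K(N)=\Eu(N_{F'}-N_F)\Delta_F/\Delta_{F'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
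Take $F=\ft$ and $a=\Delta\alpha$ in Proposition~\ref{prop:wall}. The
residue of the Laurent polynomial that results from integration is the
coefficient of $x^{-1}$ in the expansion of the integrand at infinity.
This coefficient is given by the contour integral.
\end{proof}

\subsection{The index formula}

Let $U$ be a virtual complex representation of $L_F$ whose weights $w$ do
not lie in $F$, and let $z\in\fz_F\otimes\C$ be a point at which none of
them vanishes. Define a germ at $z$ by
$$
     \psi_U:=\sum_w(w\log w-w).
$$
Weights are counted with their signed multiplicities, and the branch of
the logarithm depends only on $w(z)$. Then $\psi_U$ is invariant under the
Weyl group of $L_F$.

\begin{lemma}\label{le:index}
At the point $z$ we have, on $\Bb_{F,\lambda}$,
$$
     \frac{1}{\Eu(U)}=e^{-f_{\psi_U}}\prod_ww^{g-1}.
$$
On $\Bb_{0,\lambda}$, which is homotopy equivalent to $\JJ$, the classes
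$a_c$, $b_{c,i}$, and $f_c$ restrict to $c$,
$\sum_j\p_{e_j}c\;\theta_{ij}$, and $\p_\lambda c-\Om_{d^2c}$.
\end{lemma}

\begin{proof}
Both sides of the first formula are multiplicative, so we may assume that
all weights take the same value $y\ne0$ at $z$. Then
$$
     \Eu(U)=y^{\ch_0}\exp\sum_{j\ge1}(-1)^{j-1}(j-1)!\,y^{-j}\ch_j,
$$
where $\ch_j$ is the Chern character of $\IND(U)$. The index theorem for
families~\cite{AS} gives $\ch_j=(1-g)a_{c_j}+f_{c_{j+1}}$ with
$c_j:=\sum_ww^j/j!$. Summing the two series gives the Taylor expansions at
$z$ of $(1-g)\sum_w\log w$ and of $\psi_U$.

By~\cite[Section~4.4]{CS}, the universal $T$-bundle of degree $\lambda$ has
the equivariant Chern class
$\xi+\lambda\omega+\sum_{i,j}\theta_{ij}\gamma_ie_j$. Insert this in $c$
and expand to second order. This gives the second assertion.
\end{proof}

\section{Computation of the invariants}\label{sec:compute}

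\subsection{Periodicity}

When $V_F=0$, one cannot reach an empty moduli space by moving $\eta$.
The following lemma replaces that step.

\begin{lemma}\label{le:period}
Assume $V_F=0$. Let $\beta\in R\cap F$, and let $\eta$ be generic for
$(F,\lambda)$. Let $a$ be a polynomial in $H^*(BT)$ and the classes
$b_{c,i}$, $f_c$ of $L_F$. Then, at every point of $\fz_F\otimes\C$,
$$
     \chi^{\eta+\beta^\vee}_{F,\lambda}(a)=\chi^\eta_{F,\lambda}(h^*a),
$$
where $h^*$ is the ring homomorphism that fixes $H^*(BT)$ and the
$b_{c,i}$ and sends $f_c$ to $f_c+\p_{\beta^\vee}c$.
\end{lemma}

\begin{proof}
Let $\Bb'_\eta\subset\Bb_{F,\lambda}$ be the set on which~\eqref{eq:pert}
holds over $D$, and let $\Ee'\subset\Ee_{F,\lambda}$ consist of the
sections that vanish on $D$. Call a $1$-form on $D$ {\bf radial} if it
annihilates the radial vector field. Every smooth $2$-form on $D$ has a
unique radial primitive. Let $\vartheta_0$ and $\vartheta$ be those of
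$\dvol$ and $b\,\dvol$. Fix a trivialization of the $L_F$-bundle over $D$
through $p_0$, and let $\Cc_\eta$ be the affine space of connections that
agree over $D$ with $A_\eta:=\eta'\vartheta_0+\eta''\vartheta$.

\medskip
\noindent{\bf Step~1.}
{\it The set $\Bb'_\eta$ is a transversely cut submanifold, and it is the
quotient of $\Cc_\eta$ by the gauge transformations that are the identity
on $D$.}

\medskip
\noindent
In the radial trivialization a connection $A$ is a radial form, so
$F_A=dA$ and the equation over $D$ says that $A=A_\eta$. The gauge
transformation $\kappa$ to the radial trivialization is of class $W^{3,2}$.
Since $d\kappa=\kappa A_\eta-A\kappa$, it is in fact of class $W^{4,2}$, and
it extends over $\Sigma$. So $\Bb'_\eta$ is the image of $\Cc_\eta$. A based
gauge transformation between two elements of $\Cc_\eta$ is constant along
the radii, and hence is the identity on $D$.

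At a point of $\Cc_\eta$ the linearized equation over $D$ is a compact
perturbation of the surjection $*d:W^{3,2}\to W^{2,2}(D)$, so it has closed
range. On radial forms it equals $*d$, so the range contains all smooth
functions. Hence it is onto. The linearization of the argument above shows
that its kernel consists of the forms that vanish on $D$, up to
infinitesimal based gauge transformations. This proves Step~1.

By functoriality, $\chi^\eta_{F,\lambda}$ is the Euler class of
$(\Bb'_\eta,\Ee',\Ss_\eta)$. At every point of $\Bb'_\eta$, whether or not it
is a solution, the linearization maps the normal space of $\Bb'_\eta$
isomorphically onto $\Ee_{F,\lambda}/\Ee'$. So the determinant line of the
smaller problem is oriented over the whole connected manifold $\Bb'_\eta$.

\medskip
\noindent{\bf Step~2.}
{\it There is a $T$-equivariant isomorphism
$h:\Bb'_\eta\to\Bb'_{\eta+\beta^\vee}$ of moduli problems.}

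\medskip
\noindent
Near $\p D$ the form $\vartheta$ is closed and has period one. There
$A_{\eta+\beta^\vee}=A_\eta+\beta^\vee\vartheta$ is the transform of $A_\eta$
under the $T$-valued map $\exp(\beta^\vee\int\vartheta)$. Remove
$(D\times L_F,A_\eta)$ and use this map to glue in
$(D\times L_F,A_{\eta+\beta^\vee})$. The type of the bundle is unchanged,
because the loop $\beta^\vee$ is contractible in $L_F$. We obtain an affine
isomorphism $\Cc_\eta\to\Cc_{\eta+\beta^\vee}$ that changes nothing outside
$D$ and commutes with the actions of $T$ and of the gauge transformations
in Step~1. It identifies the bundles $\Ee'$ and the sections.

\medskip
\noindent{\bf Step~3.}
{\it The isomorphism $h$ preserves orientations.}

\medskip
\noindent
By connectedness it suffices to check this at one point. Take a
$T$-connection of degree $\lambda$ in $\Cc_\eta$. Its image is a
$T$-connection of degree $\lambda+\beta^\vee$. At these fixed points of $T$
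the linearized operators split into an invariant part and a part with
nonzero weights. On the invariant part $h$ induces the identity. The other
part has a complex structure whose weights are positive roots, and every
$T$-equivariant isomorphism respects the resulting orientation. This
complex structure is obtained from the one in~\eqref{eq:redindex} by
conjugating the index of the line bundle of each negative root. So the two
orientations differ by the parity of
$$
     \sum_{\gamma\in R^+\cap F}\bigl(1-g-\gamma(\lambda)\bigr).
$$
The sum of the positive roots of a root system is even on every coroot.
Hence the parity is the same for $\lambda$ and $\lambda+\beta^\vee$.

\medskip
\noindent{\bf Step~4.}
{\it The map $h$ acts on the classes as stated.}

\medskip
\noindent
The universal bundle and its pullback under $h$ are identified outside
$D$. Over $D$ both are induced from the universal $T$-bundle at $z_0$, and
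their gluing maps differ by the loop $\beta^\vee$. So the difference of
their characteristic classes $c$ is supported in $D$. It can be computed
on the double of $D$, where the $T$-bundle has Chern class
$\xi+\beta^\vee\omega$. The difference is therefore
$c(\xi+\beta^\vee\omega)-c(\xi)=\p_{\beta^\vee}c(\xi)\,\omega$.
\end{proof}

\subsection{The recursion}

Assume the hypotheses of Theorem~\ref{thm:main}. Let $\phi$ be a
meromorphic germ at the origin of $\ft_\C$. Call $\phi$ {\bf regular along
$\fz_F$} if its polar set does not contain $\fz_F\otimes\C$. It is then
also regular along $\fz_{F'}$ for every flat $F'\subset F$. If
$\Delta_F\phi$ is regular along $\fz_F$ and the reduced problem is regular,
define
$$
     J^\eta_{F,\lambda}(\phi)(z):=\chi^\eta_{F,\lambda}
     \Bigl(\frac{\Delta_F\,\phi\,\alpha e^{-f_\psi}}{\Eu(N_F)}(z+\cdot\,)\Bigr)
$$
for small generic $z\in\fz_F\otimes\C$. Only finitely many Taylor
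coefficients contribute, so this is a meromorphic germ on
$\fz_F\otimes\C$. For $F=\ft$ and $\phi=1$ it is the number
$\Psi^\eta(\alpha e^{-f_\psi})$.

For $F=0$ and $\eta=\lambda$, the zero set is the torus $\JJ$ and it is cut
out transversely. Opposite roots contribute to $\psi_{N_0}$ only a linear
term, because
\begin{equation}\label{eq:sign}
     \gamma^{\gamma(\lambda)}(-\gamma)^{-\gamma(\lambda)}=(-1)^{\gamma(\lambda)}.
\end{equation}
Hence Lemma~\ref{le:index} gives
\begin{equation}\label{eq:base}
     J^\lambda_{0,\lambda}(\phi)=\phi\,I_\lambda .
\end{equation}

\begin{lemma}\label{le:unit}
If $V_F=0$ and $\beta\in R\cap F$, then $Y_{\beta^\vee}^{\pm1}$ and
$\beta/(1-Y_{\beta^\vee})$ are regular along $\fz_F$. If $F'\subset F$ is a
flat with $\beta\notin F'$, then $1/(1-Y_{\beta^\vee})$ is regular along
$\fz_{F'}$.
\end{lemma}

\begin{proof}
No weight vanishes identically on $\fz_F$, so $Y_{\beta^\vee}^{\pm1}$ is
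regular. The reflection in $\beta$ permutes the weights, fixes $\psi$, and
reverses $\beta^\vee$. Hence $Y_{\beta^\vee}=1$ on the hyperplane $\beta=0$.
The derivative of $Y_{\beta^\vee}$ in the direction $\beta^\vee$ along this
hyperplane is $H(\beta^\vee,\beta^\vee)$. The flat $F$ is spanned by roots,
so $\zeta\in\fz_F$, and
$$
     H(t\zeta)(\beta^\vee,\beta^\vee)=\p_{\beta^\vee}^2\psi(t\zeta)
     +\frac1t\sum_\nu\frac{w_\nu(\beta^\vee)^2}{w_\nu(\zeta)} .
$$
By hypothesis this does not vanish identically. So near a generic point of
$\fz_F\otimes\C$ the function $1-Y_{\beta^\vee}$ is $\beta$ times a unit.
The remaining assertions follow, because $\beta$ does not vanish
identically on $\fz_{F'}\supset\fz_F$.
\end{proof}

\begin{proposition}\label{prop:rec}
Let $F\ne0$, let $\eta$ be generic for $(F,\lambda)$, and let $\phi$ be
regular along $\fz_F$. Let $\sigma$ be the smallest element of $\fA\cap F$.
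If $\sigma$ is a weight, put $\phi':=\phi$ and $t_*:=\infty$. If it is a
coroot, put $\phi':=\phi/(1-Y_\sigma)$ and $t_*:=1$. Then
$$
     J^\eta_{F,\lambda}(\phi)(z)=\sum_{t,F',\lambda'}
     \Res_{x=0}J^{\eta-t\sigma}_{F',\lambda'}(\phi')(z+xe)\,dx .
$$
The sum runs over $0<t<t_*$, the flats $F'$ of codimension one in $F$ with
$\sigma\notin F'$, and the classes
$\lambda'\in(\lambda+\Lambda_F)/\Lambda_{F'}$ with
$\eta-t\sigma\in\lambda'+F'$. The vector $e$ is that of
Proposition~\ref{prop:wall} for $v=\sigma$. In each term, $\phi'$ is regular
along $\fz_{F'}$ and $\eta-t\sigma$ is generic for $(F',\lambda')$.
\end{proposition}

\begin{proof}
Suppose $\eta-t\sigma\in\lambda'+F'$ for a flat $F'\subsetneq F$. Then
$\eta-\lambda'$ lies in the flat $F'+\R\sigma$, which equals $F$ by
genericity. So $F'$ has codimension one and $\sigma\notin F'$. Thus
Proposition~\ref{prop:wall} applies at each point of the line
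$\eta-t\sigma$, and $\eta-t\sigma$ is generic for $(F',\lambda')$. The
regularity of $\phi'$ follows from Lemma~\ref{le:unit}.

By Lemma~\ref{le:unit} again, $\Delta_F\phi'$ is regular along $\fz_F$. For
fixed generic $z$, apply Proposition~\ref{prop:wall} to the class that
defines $J_{F,\lambda}(\phi')(z)$. The factor $\Delta_F$ is replaced by
$\Delta_{F'}$, and $\Eu(N_F)\Eu(N_{F'}-N_F)=\Eu(N_{F'})$. Hence the jump at
a wall is the residue in the assertion. Between walls the Euler class is
constant, and a bounded segment meets finitely many walls that carry
solutions. So, if $s>0$ and $\eta-s\sigma$ is generic for $(F,\lambda)$,
\begin{equation}\label{eq:segment}
     J^\eta_{F,\lambda}(\phi')-J^{\eta-s\sigma}_{F,\lambda}(\phi')
     =\sum_{0<t<s}\;\sum_{F',\lambda'}
     \Res_{x=0}J^{\eta-t\sigma}_{F',\lambda'}(\phi')(\,\cdot+xe)\,dx .
\end{equation}

Let $\sigma$ be a weight. Pair the second equation in~\eqref{eq:pert} with
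$\zeta$ and integrate. A solution at the parameter $\eta-s\sigma$ satisfies
$$
     \inner{\eta-s\sigma-\lambda}{\zeta}
     =\int_\Sigma\inner{\mu(u)}{\zeta}\,\dvol\ge0 .
$$
Since $\sigma(\zeta)>0$, there are no solutions for large $s$, and the
assertion follows from~\eqref{eq:segment}.

Let $\sigma=\beta^\vee$ be a coroot. The weights precede the coroots, so
$V_F=0$. By Lemma~\ref{le:index}, the classes $f_c$ enter
$\alpha e^{-f_\psi}/\Eu(N_F)$ only through the factor
$\exp(-f_{\psi+\psi_{N_F}})$. The homomorphism $h^*$ of
Lemma~\ref{le:period} divides this factor by
$\exp\p_\sigma(\psi+\psi_{N_F})$. By~\eqref{eq:sign}, the latter function is
$Y_\sigma$ times the sign with exponent
$\sum_{\gamma\in R^+\setminus F}\gamma(\sigma)$. This exponent is even, since
the sums over $R^+$ and over $R^+\cap F$ are both even. Hence
Lemma~\ref{le:period}, applied at $\eta-\sigma$, gives
$$
     J^{\eta-\sigma}_{F,\lambda}(\phi')=J^\eta_{F,\lambda}(Y_\sigma\phi').
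$$
For $s=1$ the left hand side of~\eqref{eq:segment} is therefore
$J^\eta_{F,\lambda}((1-Y_\sigma)\phi')=J^\eta_{F,\lambda}(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $F_1:=\ft$ and $\phi=1$, and apply Proposition~\ref{prop:rec}
$k$ times. The terms are indexed by chains of flats
$F_1\supset\dots\supset F_{k+1}=0$, numbers $t_j$, and compatible classes
$\lambda_j\in\Lambda_d/\Lambda_{F_j}$. Here $\sigma_j:=\min(\fA\cap F_j)$ does
not lie in $F_{j+1}$, and
$\eta-t_1\sigma_1-\dots-t_j\sigma_j\in\lambda_{j+1}+F_{j+1}$. Thus $F_j$ is
spanned by $\sigma_j,\dots,\sigma_k$, and the chains correspond bijectively
to the admissible bases. The last class $\lambda:=\lambda_{k+1}\in\Lambda_d$
determines the others, and the conditions on the $t_j$ become~\eqref{eq:box}.
So there are finitely many terms, one for each $\sigma$ and each
$\lambda\in\Lambda_\sigma(\eta)$.

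By~\eqref{eq:base}, such a term is the iterated residue of
$I_\lambda/\prod_{\sigma_j\ \mathrm{coroot}}(1-Y_{\sigma_j})$ in the
coordinates $\xi=\sum_jx_je^j$, starting with $x_k$. Here $e^j$ is the vector
$e$ of the $j$th step. These vectors differ from a basis of $\Lambda$ by a
unipotent triangular matrix, and
$$
     y_j=\inner{\sigma_j}{e^j}x_j+\sum_{i>j}\inner{\sigma_j}{e^i}x_i,
     \qquad\inner{\sigma_j}{e^j}>0 .
$$
Adding multiples of the later variables to $x_j$ does not change an
iterated residue. Hence the term equals $\Res_\sigma$ of the same function.
This proves the formula for $\Psi^\eta$, and~\eqref{eq:main} follows
from~\eqref{eq:martin}.
\end{proof}

\subsection{Examples}

\begin{remark}[Abelianization]
Suppose that $\alpha$ is divisible by $(\prod_{\beta\in R}\beta)^g$. This is
automatic for $g=0$. If $\sigma$ contains a coroot, then $\sigma_k$ is a
coroot. Along $y_k=0$ the function $I_\lambda$ then has at least a double
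zero, and the denominator in~\eqref{eq:main} has a simple zero. So only bases
of weights contribute. Comparing with the formula for $T$ shows that
$|W|\,\Phi^\tau_d(\alpha e^{-f_\psi})$ is the sum over $\lambda\in\Lambda_d$ of
the invariants of $(T,V)$ in degree $\lambda$ at the parameter $\eta$,
evaluated on
$$
     (-1)^{\sum_{\beta\in R^+}\beta(\lambda)}
     \Bigl(\prod_{\beta\in R}\beta\Bigr)^{1-g}\alpha e^{-f_\psi}.
$$
For other classes the terms that contain coroots are needed, as the next two
examples show.
\end{remark}

\begin{example}
Let $G=\mathrm{SO}(3)$, $V=0$, and $d\ne0$. Identify $\Lambda$ with $\Z$, so
that $\beta(x)=x$ and $\beta^\vee=2$, and take $\psi=sx^2/2$. The only term
in~\eqref{eq:main} has $\lambda=-1$, and
$$
     \Phi^0_d(e^{-f_\psi})=\frac{(-1)^{g-1}s^g}{4}
     \Res_{x=0}\frac{x^{2-2g}}{\sinh(sx)}\,dx .
$$
For $g=2$ this is $s^3/24$, so $(-f_{x^2/2})^3$ has invariant $1/4$. This
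agrees with the classical description of the moduli space. It is the
quotient of an intersection of two quadrics in $\C P^5$, of degree $4$, by
the group $H^1(\Sigma;\Z/2)$, of order $16$.
\end{example}

\begin{example}
Let $G=\mathrm{U}(2)$ act on $V=\C^2$, let $\tau>d/2$ be a nonintegral scalar,
and put $r:=\lceil\tau\rceil$. Take $\psi=0$ and $\alpha=a_c$, where
$c(x_1,x_2)$ is homogeneous of degree $d+2g-2$. Then
$$
     I_\lambda=(-1)^{d+1-g}\,c\,(x_1-x_2)^{2-2g}x_1^{-\lambda_1-1}x_2^{-\lambda_2-1},
     \qquad Y_{\beta^\vee}=x_1/x_2.
$$
The basis $(w_1,w_2)$ contributes for $d-r<\lambda_2<r$, and the basis
$(w_1,\beta^\vee)$ contributes for $\lambda_2=r$. With
$Q(y):=(-1)^{d+1-g}c(1,y)(1-y)^{1-2g}$ we obtain
$$
     2\,\Phi^\tau_d(a_c)=\Res_{y=0}Q(y)\bigl(y^{-r}-y^{r-d-1}\bigr)dy
     +\Res_{y=1}Q(y)y^{-r}dy.
$$
The residue theorem and the symmetry of $c$ reduce this to
$$
     \Phi^\tau_d(a_c)=(-1)^{d-g}\Res_{y=0}
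     \frac{c(1,y)}{(1-y)^{2g-1}y^{d-r+1}}\,dy .
$$
This vanishes for $\tau>d$, where there are no stable pairs~\cite{TH}. The
cancellation uses the term that contains the coroot.
\end{example}

\section{Arbitrary representations}\label{sec:all}

We now drop the assumptions that $V$ is polarized and that $\mu$ is proper.
Let $\tau$ be regular. Let the circle act on $V$ by scalars, with equivariant
parameter $m$, so that each weight $w$ becomes $w+m$. For $\zeta\in\ft$ let
$\fA_\zeta\subset\fA$ consist of the weights with $w(\zeta)=1$ and the positive
coroots orthogonal to $\zeta$. Let $\mathcal{V}$ be the finite set of all
$\zeta$ for which $\fA_\zeta$ spans $\ft$. Denote by $L_\zeta$ the centralizer
of $\zeta$ and by $V_\zeta$ the sum of the weight spaces with $w(\zeta)=1$.
Then $V_\zeta$ is a polarized representation of $L_\zeta$. Put
$N_\zeta:=V/V_\zeta-(\fg/\fl_\zeta)\otimes\C$, and let $\lambda_\zeta$ be the
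projection of $\lambda\in\Lambda$ to the centre of $\fl_\zeta$.

The gauge class of a solution of~\eqref{eq:vortex} is fixed by the circle if
and only if some parallel section of $\ad P$ acts on $u$ like the generator
of the circle. By regularity this section is unique. Its value at $p_0$ is
conjugate to an element $\zeta\in\ft$, which is determined up to $W$. The
solution is then a vortex for $(L_\zeta,V_\zeta)$, and regularity forces
$\zeta\in\mathcal{V}$. Integrating~\eqref{eq:weitz} gives
$0\le\int_\Sigma\inner{*F_A}{\tau-*F_A}\,\dvol$. So the type $\lambda$ of the
$L_\zeta$-bundle satisfies
\begin{equation}\label{eq:energy}
     |\lambda_\zeta|^2\le\|F_A\|_{L^2}^2\le\inner{\tau}{\lambda}.
\end{equation}
The right hand side depends only on $d$. Hence finitely many types occur,
and the fixed set is compact. As usual, we define the {\bf equivariant
invariant} by localization:
\begin{equation}\label{eq:equiv}
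     \Phi^\tau_{d,m}(\alpha):=\sum_{\zeta\in\mathcal{V}/W}\;
     \sum_{\lambda\in\pi_1(L_\zeta),\ \lambda\mapsto d}
     \Phi^{\tau}_{L_\zeta,V_\zeta,\lambda}
     \Bigl(\frac{\alpha}{\Eu(N_\zeta)}(\,\cdot-m\zeta)\Bigr).
\end{equation}
The terms on the right are the vortex invariants of $(L_\zeta,V_\zeta)$. Let
$I^m_\lambda$ and $Y^m_\lambda$ be defined by~\eqref{eq:I} with each $w_\nu(\xi)$
replaced by $w_\nu(\xi)+m$.

\begin{theorem}[Arbitrary Representations]\label{thm:all}
Let $V$ be any unitary representation, let $\tau$ be regular, and let $\eta$ be
generic and sufficiently close to $\tau$. Let $\alpha$ be a polynomial in the
classes $a_c$, $b_{c,i}$ of invariant polynomials $c$. Let $\psi$ be an
invariant polynomial with $\p_{\beta^\vee}^2\psi(0)\ne0$ for all roots $\beta$.

\smallskip
\noindent{\bf (i)}
For all but finitely many $m\in\C$,
$$
     \Phi^\tau_{d,m}\bigl(\alpha e^{-f_\psi}\bigr)
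     =\frac{1}{|W|}\sum_{\zeta\in\mathcal{V}}\sum_\sigma\sum_\lambda
     \Res_\sigma\frac{I^m_\lambda}
     {\prod_{\sigma_j\ \mathrm{coroot}}(1-Y^m_{\sigma_j})}(\xi-m\zeta).
$$
Here $\sigma$ runs over the admissible bases of the ordered set $\fA_\zeta$,
and $\lambda$ over the finitely many elements of $\Lambda_\sigma(\eta)$ with
$|\lambda_\zeta|^2\le\inner{\tau}{\lambda}$.

\smallskip
\noindent{\bf (ii)}
If $\mu$ is proper, then $\Phi^\tau_{d,m}$ takes polynomial values in $m$ on
$H^*_G(\Aa/\Gg_0)$, and its constant term is $\Phi^\tau_d$.
\end{theorem}

\begin{proof}
We prove~(i). The computation in Lemma~\ref{le:index} applies to $N_\zeta$ at
the point $-m\zeta$, with the shifted weights. It shows that the class in each
term of~\eqref{eq:equiv} has the form $\alpha'e^{-f_{\psi'}}$, where
$$
     \psi'(\xi)=(\psi+\psi_{N_\zeta})(\xi-m\zeta)
$$
and $\alpha'$ is $\alpha$ times the product of the $(g-1)$st powers of the
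weights of $N_\zeta$. For a root $\beta$ of $L_\zeta$ we have
$\p^2_{\beta^\vee}\psi'(0)=\p^2_{\beta^\vee}\psi(-m\zeta)+C/m$ for a constant $C$.
This Laurent polynomial in $m$ has a nonzero constant term. So for all but
finitely many $m$, Theorem~\ref{thm:main} applies to $(L_\zeta,V_\zeta)$ and
each of the finitely many types that satisfy
$|\lambda_\zeta|^2\le\inner{\tau}{\lambda}$. By~\eqref{eq:energy}, the other
types have no solutions.

By~\eqref{eq:sign} and the evenness used in Proposition~\ref{prop:rec}, the
functions $I_\lambda$ and $Y_{\sigma_j}$ of the data
$(L_\zeta,V_\zeta,\alpha',\psi')$ are $I^m_\lambda(\xi-m\zeta)$ and
$Y^m_{\sigma_j}(\xi-m\zeta)$. The Weyl group of $L_\zeta$ is the stabilizer of
$\zeta$ in $W$, and conjugate elements $\zeta$ give the same invariant. Summing
over $\mathcal{V}$ instead of $\mathcal{V}/W$ therefore produces the factor
$1/|W|$.

We prove~(ii). If $\mu$ is proper, choose a finite dimensional reduction $X$ of
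the $G$-moduli problem that is equivariant for $G\times S^1$, and a Thom form
that is equivariant for the same group. The equivariant integral over $X/G$ is
a polynomial in $m$ with constant term $\Phi^\tau_d(\alpha)$. Apply the
Atiyah--Bott--Berline--Vergne localization formula to the circle action on the
orbifold $X/G$. As in Lemma~\ref{le:local}, the fixed components give finite
dimensional reductions of the problems for $(L_\zeta,V_\zeta)$.
By~\eqref{eq:index}, their virtual normal bundles are $\IND(N_\zeta)$. Hence
the integral equals~\eqref{eq:equiv}.
\end{proof}

\end{document}
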